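\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\spec}{\mathrm{spec}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ug}{\underline{\gamma}}
\newenvironment{statement}[1]%
{\par\medskip\noindent\textbf{#1}\ \itshape}{\par\medskip}

\begin{document}

\title{Repeated quantum non-demolition measurements:\\
collapse from a telescoping sum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bauer, Benoist and Bernard proved that an infinite sequence of non-demolition
measurements, chosen at random and with arbitrary feedback, reproduces a
projective measurement as soon as informative probes keep being used. For
Markovian feedback they identified the rate of convergence as a mean relative
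entropy. We give a short proof of this theorem in its full generality. One
telescoping inequality yields the existence of the limit, its value and the
exact rate. The proof needs no martingale convergence theorem, maximal
inequality, strong Markov property, law of large numbers or ergodic theorem.
We also give a short derivation of the diffusive limit, with convergence on
path space.
\end{abstract}

\section{Introduction}

A quantum observable can be measured a little at a time. Probes are sent past
the system one after the other, and only the probes are observed. When the
interaction leaves unchanged each vector of an eigenbasis of the observable,
these vectors are called pointer states and the procedure is called a quantum
non-demolition (QND) measurement. The standard example is the photon counting
experiment of ref.~\cite{haroche}.

Let $Q_n(\alpha)$ be the population of the pointer state $\alpha$ after $n$
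probes. The convergence theorem of Bauer, Benoist and Bernard \cite{BBB}, which
extends that of ref.~\cite{BB}, allows each probe to be chosen in view of all
earlier outcomes. It says that $Q_n$ always converges. If any two pointer
states are tested against each other infinitely often, the limit is a Dirac
mass at a random pointer state $\Upsilon$ distributed according to Born's rule.
For Markovian feedback, the other populations decay exponentially, at a rate
$\overline S(\Upsilon|\alpha)$ which is a mean relative entropy. The theorem
also covers a wrong guess of the initial state, degenerate measurements and the
whole density matrix. Its precise form is given by statements (A)--(D) below.

Our proof is as follows. Prepare the system in the pointer state $\gamma$, and
let $R_n$ be the likelihood ratio of $\alpha$ to $\gamma$. Call a step
informative if its probe distinguishes $\alpha$ from $\gamma$. At such a step
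$\sqrt{R_n}$ loses, on average, at least a fixed fraction $1-\theta$ of its
value. It cannot lose more than $1$ in total, so
\[
\EE_\gamma\Big(\sum_{n\ \mathrm{informative}}\sqrt{R_{n-1}}\Big)
\le\frac1{1-\theta}.
\]
At the other steps $R_n$ does not move. Hence either $R_n$ is eventually
constant, or the successive values of $\sqrt{R_n}$ are the terms of a
convergent series and $R_n\to0$. This proves convergence and collapse at the
same time. The same inequality, applied to another product, gives the rate.

We know of three earlier routes. The first is that of refs.~\cite{BB,BBB}. The
martingale convergence theorem provides a limit, which then has to be
identified. With feedback, the identification uses the strong Markov property,
and the rate uses the ergodic theorem for Markov chains. The second route
starts from the fact that, for identical probes, the outcomes form a mixture of
i.i.d.\ sequences \cite{ISM,BFFS}, and applies the law of large numbers. It is
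very short in that case. Feedback destroys independence, however, and one must
then either sample along stopping times or use a strong law for martingales.

The third route, which is the closest to ours, uses square roots of
likelihoods. It goes back to Kakutani \cite{kakutani} and is familiar in
statistics \cite{chernoff,walker}. For quantum trajectories, QND or not, the
Lyapunov function $\sum_{\alpha\ne\beta}\sqrt{Q_n(\alpha)Q_n(\beta)}$ is shown
in refs.~\cite{ABP,BGP} to decay geometrically in mean. A related function and
the supermartingale convergence theorem give the recent simple proof of
purification in ref.~\cite{BAGG}. These works repeat a fixed instrument. In the
present setting informative steps may be arbitrarily rare, and geometric decay
fails in general. The classical remedy is to divide $\sqrt{R_n}$ by the product
of its conditional contraction factors and to invoke martingale convergence, as
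in the proof of Kakutani's theorem in ref.~\cite{williams}. One may also quote
the criterion of Kabanov, Liptser and Shiryaev \cite{KLS}, which contains the
mutual singularity stated in (B) and itself rests on submartingale convergence.

Each of these routes thus calls on an almost sure limit theorem to reach the
full statement. Ours uses only monotone and dominated convergence. Its
ingredients are old: the decomposition over pointer states is in
ref.~\cite{BBB}, the square root is Kakutani's, the exponential moments in
section~\ref{sec:rate} are Chernoff's, and both the summing of a drift
inequality and the Poisson equation are standard for Markov chains \cite{MT}.
What we add is the remark that, since $R_n$ is frozen between informative
steps, the summed inequality already is the convergence theorem, and that it
suffices for the exact rate too.

Ref.~\cite{BBB} also derives a diffusive limit, in the sense of finite
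dimensional distributions, and studies it at large times. We recover these
results as statements (E)--(G), with convergence on path space. This part uses
standard stochastic calculus and the explicit solution found in
ref.~\cite{BBB}. It is shortened by viewing the density matrix as a continuous
function of one random walk. Convergence in law of discrete quantum
trajectories was obtained by another method in ref.~\cite{pellegrini}, and the
continuous process is analyzed one pointer state at a time in
refs.~\cite{BP,BBJ}.

Sections~\ref{sec:model} and \ref{sec:bayes} set up the model.
Section~\ref{sec:conv} contains the main argument, and section~\ref{sec:rho}
applies it to the density matrix. Section~\ref{sec:cont} treats continuous
time, with one random walk estimate left to the appendix.

\section{Repeated QND measurements}\label{sec:model}

The model is that of ref.~\cite{BBB}. The pointer states $|\alpha\rangle$,
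indexed by a finite set $\mathcal S$, form an orthonormal basis of the system
Hilbert space. The initial density matrix is $\rho_0$, and
$q_0(\alpha):=\langle\alpha|\rho_0|\alpha\rangle$.

A finite set $\mathcal O$ of measurement methods is available. A method $o$
consists of a probe state $|\Psi^o\rangle$, a unitary interaction
$\sum_\alpha|\alpha\rangle\langle\alpha|\otimes U^o(\alpha)$, and a finite
orthonormal basis $|i\rangle$, $i\in\spec(o)$, in which the probe is measured.
Set
\[
M^o(i|\alpha):=\langle i|U^o(\alpha)|\Psi^o\rangle,\qquad
M^o_i:=\sum_\alpha M^o(i|\alpha)|\alpha\rangle\langle\alpha|,\qquad
p^o(i|\alpha):=|M^o(i|\alpha)|^2 .
\]
Applied to a state $\rho$, the method $o$ gives the outcome $i$ with
probability $\Tr(M^o_i\rho M_i^{o\dagger})$, and the new state is
$M^o_i\rho M_i^{o\dagger}$ divided by its trace.

All we use is that each $p^o(\cdot|\alpha)$ is a probability distribution.
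Some of its entries may vanish. Classical Bayesian updating is therefore
included, by taking $M^o(i|\alpha)=\sqrt{p^o(i|\alpha)}$.

We say that $o$ \emph{separates} $\alpha$ and $\gamma$ if
$p^o(\cdot|\alpha)\ne p^o(\cdot|\gamma)$, and we write $\alpha\sim\gamma$ if no
method separates them. The equivalence class $\ug$ of $\gamma$ is its
\emph{sector}, and $q_0(\ug):=\sum_{\alpha\sim\gamma}q_0(\alpha)$. In the
non-degenerate case each sector is a single pointer state.

\section{Protocols and likelihoods}\label{sec:bayes}

Let $O_n$ and $I_n$ be the method and the outcome of step $n$. A
\emph{protocol} prescribes the law of $O_1$ and, for each $n$, the law of
$O_{n+1}$ as an arbitrary function of $(O_1,I_1,\dots,O_n,I_n)$. Let $\FF_n$ be
generated by $(O_1,I_1,\dots,O_n,I_n,O_{n+1})$. This $\sigma$-algebra is
finite, so conditional expectations given $\FF_n$ are finite weighted averages.

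Let $\PP$ be the law of the infinite record, and let $\PP_\gamma$ be its law
when $\rho_0=|\gamma\rangle\langle\gamma|$. The latter depends only on the
sector of $\gamma$, and
\begin{equation}\label{onestep}
\PP_\gamma(I_n=i\,|\,\FF_{n-1})=p^{O_n}(i|\gamma).
\end{equation}
Introduce
\[
T_n:=M^{O_n}_{I_n}\cdots M^{O_1}_{I_1},\qquad
L_n(\alpha):=\prod_{k=1}^np^{O_k}(I_k|\alpha).
\]
The state after $n$ steps is
$\rho_n=T_n\rho_0T_n^\dagger/\Tr(T_n\rho_0T_n^\dagger)$. Since $T_n$ is
diagonal with entries of modulus $\sqrt{L_n(\alpha)}$, the trace equals
$\sum_\beta q_0(\beta)L_n(\beta)$, and
\begin{equation}\label{Qn}
Q_n(\alpha):=\langle\alpha|\rho_n|\alpha\rangle
=\frac{q_0(\alpha)L_n(\alpha)}{\sum_\beta q_0(\beta)L_n(\beta)}.
\end{equation}
An atom of $\FF_n$ has probability $d_nL_n(\alpha)$ under $\PP_\alpha$ and
$d_n\sum_\beta q_0(\beta)L_n(\beta)$ under $\PP$, where $d_n$ is the product of
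the probabilities that the protocol assigns to the chosen methods. Therefore
\begin{gather}
\PP=\sum_\gamma q_0(\gamma)\PP_\gamma,\label{mix}\\
\EE\big(Q_n(\alpha)\one_G\big)=q_0(\alpha)\PP_\alpha(G)
\quad\text{for }G\in\FF_n.\label{density}
\end{gather}
By eq.~(\ref{mix}), a property holds $\PP$-almost surely if it holds
$\PP_\gamma$-almost surely for every $\gamma$ with $q_0(\gamma)>0$.

A \emph{trial distribution} is a probability $\hat q_0$ on $\mathcal S$ which
is positive wherever $q_0$ is. We define $\hat Q_n$ by putting $\hat q_0$ in
place of $q_0$ on the right of eq.~(\ref{Qn}). The record keeps its law $\PP$.
The choice $\hat q_0=q_0$ gives back $Q_n$.

\section{Convergence}\label{sec:conv}

\subsection{A telescoping sum}\label{sec:lemma}

The following lemma holds under any probability on the records.

\begin{statement}{Lemma.}
Let $\theta<1$. For $n\ge1$, let $A_n\in\FF_{n-1}$ and let $f_n\ge0$ be
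$\FF_n$-measurable, with
\[
\EE(f_n|\FF_{n-1})\le\theta\ \text{ on }A_n,\qquad
f_n=1\ \text{ outside }A_n .
\]
Then, almost surely, $Y_n:=f_1\cdots f_n$ tends to $0$ if infinitely many
$A_n$ occur, and is eventually constant otherwise.
\end{statement}

Indeed, the hypotheses give
$(1-\theta)\,\EE(\one_{A_m}Y_{m-1})\le\EE(Y_{m-1})-\EE(Y_m)$, with $Y_0=1$.
Summing over $m$,
\[
\EE\Big(\sum_{m\ge1}\one_{A_m}Y_{m-1}\Big)\le\frac1{1-\theta},
\]
so the terms of this series tend to $0$ almost surely. If infinitely many
$A_m$ occur, every $Y_n$ is one of these terms, of index $m>n$: take the first
$m>n$ for which $A_m$ occurs. Hence $Y_n\to0$. Otherwise $f_n=1$ for all large
$n$. This proves the lemma.

\subsection{Convergence for an arbitrary protocol}\label{sec:any}

\begin{statement}{(A)}
For every protocol, $Q_n(\alpha)$ converges $\PP$-almost surely and in
$\mathbb L^1$. Its limit $Q(\alpha)$ is the density of $q_0(\alpha)\PP_\alpha$
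with respect to $\PP$, and $Q_n(\alpha)=\EE(Q(\alpha)|\FF_n)$.
\end{statement}

We work under $\PP_\gamma$. Then $L_n(\gamma)>0$ almost surely, and we set
$R_n(\alpha):=L_n(\alpha)/L_n(\gamma)$. Take
\[
f_n=\sqrt{\frac{p^{O_n}(I_n|\alpha)}{p^{O_n}(I_n|\gamma)}},\qquad
A_n=\{O_n\text{ separates }\alpha\text{ and }\gamma\}.
\]
Outside $A_n$ we have $f_n=1$. By eq.~(\ref{onestep}), on $\{O_n=o\}$,
\[
\EE_\gamma(f_n|\FF_{n-1})=\sum_i\sqrt{p^o(i|\alpha)p^o(i|\gamma)}
=1-\frac12\sum_i\Big(\sqrt{p^o(i|\alpha)}-\sqrt{p^o(i|\gamma)}\Big)^2 .
\]
This is less than $1$ for each of the finitely many separating methods. The
lemma applies to $Y_n=\sqrt{R_n(\alpha)}$ and shows that, $\PP_\gamma$-almost
surely,
\begin{equation}\label{key}
R_n(\alpha)\to R(\alpha)<\infty,\quad\text{with $R(\alpha)=0$ if $O_n$
separates $\alpha$ and $\gamma$ infinitely often.}
\end{equation}
If $q_0(\gamma)>0$, it follows for every trial distribution that
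\begin{equation}\label{ratio}
\hat Q_n(\alpha)
=\frac{\hat q_0(\alpha)R_n(\alpha)}{\sum_\beta\hat q_0(\beta)R_n(\beta)}
\longrightarrow
\frac{\hat q_0(\alpha)R(\alpha)}{\sum_\beta\hat q_0(\beta)R(\beta)},
\end{equation}
because the denominators are at least $\hat q_0(\gamma)>0$.

In particular $Q_n(\alpha)$ converges $\PP$-almost surely and, being bounded,
in $\mathbb L^1$. Letting $n\to\infty$ in eq.~(\ref{density}) gives
$\EE(Q(\alpha)\one_G)=q_0(\alpha)\PP_\alpha(G)$ for all cylinder sets $G$,
hence for all events. Comparison with eq.~(\ref{density}) gives the last
assertion of (A).

\subsection{Collapse, conditioning and trial distributions}\label{sec:collapse}

The recurrence hypothesis of ref.~\cite{BBB} asks for a set of methods, each
used infinitely often under every $\PP_\gamma$, which together separate all
sectors. We need only the following consequence of it:
\begin{equation}\tag{R}
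\text{if $\alpha\not\sim\gamma$ then, $\PP_\gamma$-almost surely, $O_n$
separates $\alpha$ and $\gamma$ infinitely often.}
\end{equation}

\begin{statement}{(B)}
Under \textup{(R)}, the laws $\PP_\gamma$ of different sectors are mutually
singular. Whenever they are mutually singular, the record determines a sector
$\Upsilon$ such that, for every trial distribution, $\PP$-almost surely,
\begin{equation}\label{collapse}
\lim_{n\to\infty}\hat Q_n(\alpha)
=\frac{\hat q_0(\alpha)}{\hat q_0(\Upsilon)}\,\one_{\alpha\in\Upsilon}.
\end{equation}
Moreover $\PP(\Upsilon=\ug)=q_0(\ug)$, and the law $\PP$ conditioned on
$\Upsilon=\ug$ is $\PP_\gamma$ when $q_0(\ug)>0$.
\end{statement}

In the non-degenerate case the limit (\ref{collapse}) is the Dirac mass at
$\Upsilon$, whatever the trial distribution.

Everything follows from the relation
\begin{equation}\label{star}
R(\alpha)=\one_{\alpha\sim\gamma}\quad
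\PP_\gamma\text{-almost surely, for all $\alpha$ and $\gamma$}.
\end{equation}
For $\alpha\sim\gamma$ it holds because $R_n(\alpha)=1$. For
$\alpha\not\sim\gamma$, under (R), it is eq.~(\ref{key}). If we assume only
singularity, choose $G$ with $\PP_\gamma(G)=1$ and $\PP_\alpha(G)=0$, and apply
(A) with $q_0$ uniform. Then $\EE(Q(\alpha)\one_G)=0$, so
$Q(\alpha)=R(\alpha)/\sum_\beta R(\beta)$ vanishes $\PP_\gamma$-almost surely,
and eq.~(\ref{star}) holds again.

Now let $\Upsilon$ be the set of those $\alpha$ for which
$L_n(\alpha)/\sum_\beta L_n(\beta)$ does not tend to $0$. By eq.~(\ref{star}),
$\PP_\gamma(\Upsilon=\ug)=1$ for every $\gamma$. This proves the singularity,
and it turns eq.~(\ref{ratio}) into eq.~(\ref{collapse}). With eq.~(\ref{mix})
it also gives
\[
\PP\big(G\cap\{\Upsilon=\ug\}\big)=q_0(\ug)\,\PP_\gamma(G)
\]
for every event $G$, which is the rest of (B).

\subsection{Convergence rates}\label{sec:rate}

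In a time independent Markovian feedback protocol, $O_{n+1}$ is drawn from a
distribution $c(\cdot|O_n,I_n)$. Then
\[
\PP_\gamma(O_{n+1}=o'\,|\,\FF_{n-1})=K_\gamma(O_n,o'),\qquad
K_\gamma(o,o'):=\sum_ip^o(i|\gamma)\,c(o'|o,i).
\]
For the rate we assume, as in ref.~\cite{BBB}, that all $p^o(i|\alpha)$ are
positive. There the kernels $K_\gamma$ are irreducible and aperiodic. We ask
only that each has a unique invariant probability $\mu_\gamma$. This includes
methods drawn independently from a distribution $c$, for which $\mu_\gamma=c$.
Set
\[
S^o(\gamma|\alpha):=\sum_ip^o(i|\gamma)\ln\frac{p^o(i|\gamma)}{p^o(i|\alpha)},
\qquad
\overline S(\gamma|\alpha):=\sum_o\mu_\gamma(o)S^o(\gamma|\alpha).
\]
These numbers depend only on the sectors of $\gamma$ and $\alpha$.

\begin{statement}{(C)}
Let $\hat q_0$ be a trial distribution. If $q_0(\gamma)>0$ and
$\hat q_0(\alpha)>0$ then, $\PP_\gamma$-almost surely,
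\begin{equation}\label{rate}
\lim_{n\to\infty}\frac1n\ln\hat Q_n(\alpha)=-\overline S(\gamma|\alpha).
\end{equation}
In the situation of \textup{(B)}, the limit is therefore
$-\overline S(\Upsilon|\alpha)$, $\PP$-almost surely. If the $K_\gamma$ are
irreducible, \textup{(B)} does apply and $\overline S(\Upsilon|\alpha)>0$ for
$\alpha\notin\Upsilon$.
\end{statement}

Eq.~(\ref{rate}) is what is written in ref.~\cite{BBB} as
$\hat Q_n(\alpha)\simeq e^{-n\overline S(\Upsilon|\alpha)}$, to leading
exponential order.

Fix any $\alpha,\gamma$ and drop them from $S^o$, $\overline S$ and $K$. There
is a function $h$ on $\mathcal O$ such that
\[
h(o)-(Kh)(o)=S^o-\overline S .
\]
By linear algebra, it suffices to check that every row vector $x$ with $xK=x$
annihilates the right-hand side. For such a vector $|x|\le|x|K$ entrywise, with
equality because both sides have the same sum. So $|x|+x$ and $|x|-x$ are
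non-negative and invariant, and $x$ is a multiple of $\mu_\gamma$. The
definition of $\overline S$ completes the check.

The variables
\[
\xi_n:=\ln\frac{p^{O_n}(I_n|\alpha)}{p^{O_n}(I_n|\gamma)}+\overline S
+h(O_n)-h(O_{n+1})
\]
are $\FF_n$-measurable and bounded in modulus by a constant $b>0$. They satisfy
\[
\EE_\gamma(\xi_n|\FF_{n-1})=0,\qquad
\xi_1+\dots+\xi_n=\ln R_n(\alpha)+n\overline S+h(O_1)-h(O_{n+1}).
\]
Let $0<s\le1/b$. Since $e^u\le1+u+u^2$ for $|u|\le1$, we have
$\EE_\gamma(e^{\pm s\xi_n}|\FF_{n-1})\le1+s^2b^2<e^{s^2b^2}$. For either sign,
the lemma applies to $f_n=e^{\pm s\xi_n-s^2b^2}$, with every $A_n$ equal to the
whole space. Both products are thus eventually less than $1$, which means that
almost surely
\[
|\xi_1+\dots+\xi_n|\le nsb^2\quad\text{for all large }n .
\]
Letting $s\to0$ along a sequence, we get
$\frac1n\ln R_n(\alpha)\to-\overline S$. This gives eq.~(\ref{rate}), since the
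denominator in eq.~(\ref{ratio}) has a finite positive limit.

Finally, the relative entropy $S^o$ is non-negative, and is positive when $o$
separates $\alpha$ and $\gamma$. If $K$ is irreducible, $\mu_\gamma$ charges
every method, so $\overline S>0$ and $R(\alpha)=0$ for $\alpha\not\sim\gamma$.
This is eq.~(\ref{star}), from which all conclusions of (B) were derived.

\section{The limit density matrix}\label{sec:rho}

Inside a sector the probes may keep changing the relative phases, so $\rho_n$
itself need not converge. As in ref.~\cite{BBB}, we remove these phases, which
are known from the record. Write
$M^o(i|\alpha)=e^{\ii\varphi^o(i|\alpha)}\sqrt{p^o(i|\alpha)}$. Let
$\widetilde U_n$ be the diagonal unitary with entries
$\prod_{k\le n}e^{\ii\varphi^{O_k}(I_k|\alpha)}$, and set
$\widetilde\rho_n:=\widetilde U_n^\dagger\rho_n\widetilde U_n$.

\begin{statement}{(D)}
For every protocol, $\widetilde\rho_n$ converges $\PP$-almost surely. In the
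situation of \textup{(B)},
\begin{equation}\label{luders}
\lim_{n\to\infty}\widetilde\rho_n
=\frac{\Pi_\Upsilon\,\rho_0\,\Pi_\Upsilon}{q_0(\Upsilon)},\qquad
\Pi_\Upsilon:=\sum_{\alpha\in\Upsilon}|\alpha\rangle\langle\alpha| .
\end{equation}
\end{statement}

Indeed, $\widetilde U_n^\dagger T_n$ is diagonal with entries
$\sqrt{L_n(\alpha)}$. Hence, under $\PP_\gamma$ with $q_0(\gamma)>0$,
\[
\langle\alpha|\widetilde\rho_n|\alpha'\rangle
=\langle\alpha|\rho_0|\alpha'\rangle\,
\frac{\sqrt{R_n(\alpha)R_n(\alpha')}}{\sum_\beta q_0(\beta)R_n(\beta)} .
\]
Eq.~(\ref{key}) gives the convergence and eq.~(\ref{star}) gives the limit.
This completes the proof of the convergence theorem.

\section{The diffusive limit}\label{sec:cont}

Each step now lasts a time $\delta$, and the methods are drawn independently
with probabilities $c(o)>0$. We write $e=(o,i)$ for a method together with one
of its outcomes. Ref.~\cite{BBB} considers two settings.

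--- In the classical setting,
\begin{equation}\label{scaling}
p^o(i|\alpha)=p_0^o(i)\big(1+\sqrt\delta\,\Gamma_\delta(e|\alpha)\big),
\qquad p_0^o(i)>0,\qquad\Gamma_\delta\to\Gamma\ \text{ as }\delta\to0.
\end{equation}
We then take $M^o(i|\alpha)=\sqrt{p^o(i|\alpha)}$, and set $E_\alpha:=0$ and
$a:=\Gamma/2$.

--- In the Hamiltonian setting,
\[
U^o(\alpha)=e^{-\ii\delta(E_\alpha+H_p^o)-\ii\sqrt\delta H^o_\alpha},\qquad
\langle i|\Psi^o\rangle\ne0,\qquad\langle\Psi^o|H^o_\alpha|\Psi^o\rangle=0 .
\]
Adding a constant to the probe Hamiltonian $H^o_p$ does not change $\rho_n$, so
we may assume $\langle\Psi^o|H^o_p|\Psi^o\rangle=0$. We set
$a(e|\alpha):=-\ii\langle i|H^o_\alpha|\Psi^o\rangle/\langle i|\Psi^o\rangle$.
Then eq.~(\ref{scaling}) holds with $p_0^o(i)=|\langle i|\Psi^o\rangle|^2$ and
$\Gamma=2\,\mathrm{Re}\,a$.

We treat both at once. Put $\pi(e):=c(o)p_0^o(i)$. The quotient of
$M^o(i|\alpha)$ by its value at $\delta=0$ has the form
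$1+\sqrt\delta\,a_\delta(e|\alpha)$ with $a_\delta\to a$, and
\begin{equation}\label{mean}
\frac1{\sqrt\delta}\sum_e\pi(e)a_\delta(e|\alpha)\longrightarrow
-\ii E_\alpha-\frac12\sum_e\pi(e)|a(e|\alpha)|^2 .
\end{equation}
The real part follows from
$\sum_e\pi(e)|1+\sqrt\delta\,a_\delta(e|\alpha)|^2=1$. The imaginary part is
zero in the classical setting. In the Hamiltonian setting it follows from
$\sum_ip_0^o(i)(1+\sqrt\delta\,a_\delta(e|\alpha))
=\langle\Psi^o|U^o(\alpha)|\Psi^o\rangle$, whose imaginary part is
$-\delta E_\alpha+O(\delta^{3/2})$. Eq.~(\ref{mean}) implies
\begin{equation}\label{centered}
\sum_e\pi(e)a(e|\alpha)=0,\qquad\sum_e\pi(e)\Gamma(e|\alpha)=0 .
\end{equation}

\subsection{Scaling limit of the record and of the state}

Let $N_n(e)$ be the number of occurrences of $e$ in the first $n$ steps. Let
$W^{(\delta)}_t(e)$ and $\rho^{(\delta)}_t$ be equal to
$\sqrt\delta\,(N_n(e)-n\pi(e))$ and $\rho_n$ at $t=n\delta$, and linear in
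between.

To describe their limit, let $B$ be a Brownian motion with covariance matrix
$\Sigma(e,e'):=\pi(e)\one_{e=e'}-\pi(e)\pi(e')$. Let $\nu_\gamma$ be the law of
the process $B_t(e)+t\pi(e)\Gamma(e|\gamma)$, and let
$\nu:=\sum_\gamma q_0(\gamma)\nu_\gamma$. Denote by $W$ the coordinate process
on continuous paths and by $\mathcal G_t$ its filtration. Let $Z_t$ be the
diagonal matrix with entries
\begin{equation}\label{Z}
\begin{split}
Z_t(\alpha)&:=\exp\Big(\sum_ea(e|\alpha)W_t(e)+t\,v(\alpha)\Big),\\
v(\alpha)&:=-\ii E_\alpha
-\frac12\sum_e\pi(e)\big(|a(e|\alpha)|^2+a(e|\alpha)^2\big),
\end{split}
\end{equation}
and set $\rho_t:=Z_t\rho_0Z_t^\dagger/\Tr(Z_t\rho_0Z_t^\dagger)$.

\begin{statement}{(E)}
As $\delta\to0$, the pair $(W^{(\delta)},\rho^{(\delta)})$ under $\PP_\gamma$
converges in law to $(W,\rho)$ under $\nu_\gamma$, for the topology of uniform
convergence on bounded time intervals. The same holds with $\PP$ and $\nu$.
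\end{statement}

Under $\PP_\gamma$, $W^{(\delta)}$ is a rescaled random walk with bounded
i.i.d.\ steps. Its convergence to $\nu_\gamma$ is checked in
appendix~\ref{app:walk}. Up to a factor independent of $\alpha$, the entries of
$T_n$ are $\prod_e(1+\sqrt\delta\,a_\delta(e|\alpha))^{N_n(e)}$. For
$t=n\delta$ this is exactly the exponential in eq.~(\ref{Z}), with $W$, $a$ and
$v$ replaced by
\[
W^{(\delta)},\qquad
\frac1{\sqrt\delta}\ln\big(1+\sqrt\delta\,a_\delta(e|\alpha)\big),\qquad
\frac1\delta\sum_e\pi(e)\ln\big(1+\sqrt\delta\,a_\delta(e|\alpha)\big).
\]
The last two quantities tend to $a(e|\alpha)$ and $v(\alpha)$, by
$\ln(1+z)=z-z^2/2+O(|z|^3)$ and eq.~(\ref{mean}). Thus
$\rho^{(\delta)}=\Phi_\delta(W^{(\delta)})$ and $\rho=\Phi(W)$, for
deterministic maps such that $\Phi_\delta(w_\delta)\to\Phi(w)$ whenever
$w_\delta\to w$. Maps with this property preserve convergence in law, by the
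continuous mapping theorem \cite{kallenberg}. This proves (E) under
$\PP_\gamma$, and eq.~(\ref{mix}) gives it under $\PP$.

\subsection{The Belavkin equation}

Set $Q_t(\alpha):=\langle\alpha|\rho_t|\alpha\rangle$ and
$\langle\Gamma(e)\rangle_t:=\sum_\alpha Q_t(\alpha)\Gamma(e|\alpha)$. Let $H_s$
and $J_e$ be the diagonal matrices with entries $E_\alpha$ and $a(e|\alpha)$,
and define
\[
\mathcal L(\rho):=-\ii[H_s,\rho]+\sum_e\pi(e)
\Big(J_e\rho J_e^\dagger-\frac12\{J_e^\dagger J_e,\rho\}\Big).
\]

\begin{statement}{(F)}
Under $\nu$, the process
$X_t(e):=W_t(e)-\pi(e)\int_0^t\langle\Gamma(e)\rangle_u\,du$ is a
$\mathcal G_t$-Brownian motion with covariance matrix $\Sigma$, and
\begin{align}
d\rho_t&=\mathcal L(\rho_t)\,dt+\sum_e\big(J_e\rho_t+\rho_tJ_e^\dagger
-\langle\Gamma(e)\rangle_t\,\rho_t\big)\,dX_t(e),\label{belavkin}\\
dQ_t(\alpha)&=Q_t(\alpha)\sum_e
\big(\Gamma(e|\alpha)-\langle\Gamma(e)\rangle_t\big)\,dX_t(e).\label{dQ}
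\end{align}
\end{statement}

The role of the likelihood is played by
\begin{equation}\label{Lt}
L_t(\alpha):=|Z_t(\alpha)|^2=\exp\Big(\sum_e\Gamma(e|\alpha)W_t(e)
-\frac t2\sum_e\pi(e)\Gamma(e|\alpha)^2\Big).
\end{equation}
The Cameron--Martin formula \cite{kallenberg} says that weighting the law of
$B$ by $\exp(\lambda\cdot B_t-\frac t2\lambda\cdot\Sigma\lambda)$ adds the
drift $\Sigma\lambda$ up to time $t$. Take $\lambda=\Gamma(\cdot|\alpha)$ and
use eq.~(\ref{centered}). We find that $L_t(\alpha)$ is the density on
$\mathcal G_t$ of $\nu_\alpha$ with respect to the law of $B$. So, as in
eq.~(\ref{density}), $\EE^\nu(Q_t(\alpha)\one_G)=q_0(\alpha)\nu_\alpha(G)$ for
$G\in\mathcal G_t$. For $s\le t$ and $G\in\mathcal G_s$ it follows that
\begin{align*}
\EE^\nu\big(\one_G\,(W_t(e)-W_s(e))\big)
&=(t-s)\,\pi(e)\sum_\alpha\Gamma(e|\alpha)\,q_0(\alpha)\nu_\alpha(G)\\
&=\EE^\nu\Big(\one_G\,\pi(e)\int_s^t\langle\Gamma(e)\rangle_u\,du\Big).
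\end{align*}
Hence $X$ is a continuous martingale. Its quadratic covariation is that of $W$,
namely $t\Sigma$, so it is a Brownian motion by L\'evy's characterization.

For $\sigma_t:=Z_t\rho_0Z_t^\dagger$, It\^o's formula and eq.~(\ref{centered})
give
\begin{align*}
d\sigma_t&=\mathcal L(\sigma_t)\,dt
+\sum_e(J_e\sigma_t+\sigma_tJ_e^\dagger)\,dW_t(e),\\
d\,\Tr\,\sigma_t&=\Tr\,\sigma_t\,\sum_e\langle\Gamma(e)\rangle_t\,dW_t(e).
\end{align*}
Since $\sum_{e'}\Sigma(e,e')\langle\Gamma(e')\rangle_t
=\pi(e)\langle\Gamma(e)\rangle_t$, the It\^o correction in the quotient
$\sigma_t/\Tr\,\sigma_t$ replaces $dW_t(e)$ by $dX_t(e)$. This is
eq.~(\ref{belavkin}), and eq.~(\ref{dQ}) is its diagonal.

\subsection{Behavior at large times}

Sectors are now defined by $\alpha\sim\gamma$ if
$\Gamma(\cdot|\alpha)=\Gamma(\cdot|\gamma)$. Let $\widetilde U_t$ be the
diagonal unitary with entries $Z_t(\alpha)/|Z_t(\alpha)|$, and set
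$\widetilde\rho_t:=\widetilde U_t^\dagger\rho_t\widetilde U_t$.

\begin{statement}{(G)}
The path $W$ determines a sector $\Upsilon$ such that
$\nu(G\cap\{\Upsilon=\ug\})=q_0(\ug)\nu_\gamma(G)$ for every event $G$. Almost
surely under $\nu$, $\widetilde\rho_t$ tends to
$\Pi_\Upsilon\rho_0\Pi_\Upsilon/q_0(\Upsilon)$, $Q_t$ tends to the diagonal of
this matrix and, if $q_0(\alpha)>0$,
\[
\lim_{t\to\infty}\frac1t\ln Q_t(\alpha)
=-\frac12\sum_e\pi(e)\big(\Gamma(e|\alpha)-\Gamma(e|\Upsilon)\big)^2 .
\]
\end{statement}

Since $B_t/t\to0$ almost surely, we have $W_t(e)/t\to\pi(e)\Gamma(e|\gamma)$
under $\nu_\gamma$. By eq.~(\ref{Lt}),
\[
\frac1t\ln\frac{L_t(\alpha)}{L_t(\gamma)}\longrightarrow
-\frac12\sum_e\pi(e)\big(\Gamma(e|\alpha)-\Gamma(e|\gamma)\big)^2 .
\]
The limit is negative if $\alpha\not\sim\gamma$, while
$L_t(\alpha)=L_t(\gamma)$ if $\alpha\sim\gamma$. So eq.~(\ref{star}) holds in
continuous time. The passage from eq.~(\ref{star}) to (B) and (D) used only the
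mixture (\ref{mix}) and the expressions of $Q_n$ and $\widetilde\rho_n$ in
terms of likelihood ratios. These hold here with $\nu_\gamma$ and $L_t$ in
place of $\PP_\gamma$ and $L_n$, and the rate is read from eq.~(\ref{ratio}) as
before. This proves (G).

\appendix

\section{Details on the rescaled counting process}\label{app:walk}

Under $\PP_\gamma$ the pairs $(O_k,I_k)$ are independent, with law
$\pi_\delta(e):=\pi(e)(1+\sqrt\delta\,\Gamma_\delta(e|\gamma))$. The vectors
$\eta_k(e):=\one_{(O_k,I_k)=e}-\pi_\delta(e)$ are centered, their entries are
bounded by $1$, and their covariance matrix tends to $\Sigma$. We have
$W^{(\delta)}_t(e)=B^{(\delta)}_t(e)+t\pi(e)\Gamma_\delta(e|\gamma)$, where
$B^{(\delta)}_0=0$ and
\[
B^{(\delta)}_t-B^{(\delta)}_s=\sqrt\delta\sum_kw_k\eta_k,\qquad
w_k:=\text{length of }[k-1,k]\cap[s/\delta,t/\delta].
\]
The drift converges, so it remains to show that $B^{(\delta)}$ converges in law
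to $B$.

Discarding the at most two terms with $0<w_k<1$ changes an increment by
$O(\sqrt\delta)$, and makes increments over disjoint intervals independent.
Since
\[
\EE_\gamma\big(e^{\ii\sqrt\delta\,\lambda\cdot\eta_k}\big)
=1-\frac\delta2\,\lambda\cdot\Sigma\lambda+o(\delta),
\]
the finite dimensional distributions converge to those of $B$. Expanding the
fourth power, we also get
\[
\EE_\gamma\Big(\big(B^{(\delta)}_t(e)-B^{(\delta)}_s(e)\big)^4\Big)
\le3\delta^2\Big(\sum_kw_k^2\Big)^2\le3(t-s)^2 .
\]
By Kolmogorov's criterion \cite{kallenberg}, a family of continuous processes
starting at $0$ and obeying such a uniform bound is tight. Tightness and
convergence of the finite dimensional distributions give convergence in law.

\end{document}
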